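\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bt}{\mathbf t}
\newcommand{\bd}{\mathbf d}
\newcommand{\ta}{\mathtt a}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\e}{\mathrm e}

\title{Gaps in the Thue--Morse word are independent of automatic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spiegelhofer proved that the gaps between consecutive occurrences of a factor of length at least $2$ in the Thue--Morse word do not form an automatic sequence. We show that, given the parity of the index, these gaps are statistically independent of every automatic sequence, in every base. In particular, every automatic sequence is wrong about at least half of the gaps. Our error term saves a power of the logarithm, and we prove that this is best possible. Independence, given the residue class of the index, extends to every factor of unbounded discrepancy in a uniformly recurrent automatic sequence, and to every uniformly recurrent morphic sequence that is not automatic.
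\end{abstract}

\section{Introduction and main results}

Let $k\ge2$. A sequence is \emph{$k$-automatic} if a finite automaton computes its $n$th term from the base-$k$ digits of $n$. Equivalently, it is a coding of a fixed point of a morphism of constant length $k$. Allowing morphisms of non-constant length gives the \emph{morphic} sequences. We refer to Allouche and Shallit~\cite{AS} for both classes. The best-known automatic sequence is the Thue--Morse word
\[
\bt=\mathtt{01101001100101101001011001101001}\cdots,
\]
defined by $\bt_0=0$, $\bt_{2n}=\bt_n$, and $\bt_{2n+1}=1-\bt_n$.

If a word $w$ occurs in a sequence at the positions $p_0<p_1<\cdots$, its \emph{gap sequence} $C$ is given by $C_n=p_{n+1}-p_n$. For the factor $\mathtt{01}$ of $\bt$ we get $\mathtt{334233243342}\cdots$. Answering a question of Shallit, Spiegelhofer~\cite{Sp} proved that the gap sequence of each factor of $\bt$ of length at least $2$ is morphic, but not automatic.

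Methods for proving non-automaticity are surveyed by Allouche, Shallit, and Yassawi~\cite{ASY}. Krawczyk and M\"ullner~\cite{KM}, responding to a question of Allouche, Dekking, and Queff\'elec~\cite{ADQ}, characterised the automatic sequences among the uniformly recurrent morphic ones by an eigenvector condition. In particular, they gave a new proof of the case $w=\mathtt{01}$ of Spiegelhofer's theorem. These results say that no automaton computes all of the gaps. They leave open whether an automaton can compute most of them, or at least do better than guessing.

The parity of $n$ can carry information on $C_n$. For $w=\mathtt{010}$, the gaps of even index are $3$ or $7$, and those of odd index are $5$ or $9$. Our first theorem says that an automaton can learn nothing else. A set of nonnegative integers is called automatic if its characteristic sequence is $k$-automatic for some $k$.

\begin{theorem}\label{thm_TM}
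Let $w$ be a factor of $\bt$ of length at least $2$, with gap sequence $C$. For each finite word $u$ there are numbers $\mu_0(u),\mu_1(u)$ with the following property. For every automatic set $S$ there is $\delta>0$ such that
\begin{multline}\label{eqn_TM}
\#\bigl\{n\in S:n<N,\ C_n\cdots C_{n+|u|-1}=u\bigr\}\\
=\sum_{n\in S,\ n<N}\mu_{n\bmod 2}(u)+O\biggl(\frac N{(\log N)^\delta}\biggr).
\end{multline}
Every automatic sequence differs from $C$ on a set of lower density at least $1/2$. The value $1/2$ is attained by a sequence of period $2$.
\end{theorem}

The error term cannot be improved. Not even the exponent $\delta$ can be chosen independently of $S$.

\begin{theorem}\label{thm_sharp}
For each $w$ as above and each $\varepsilon>0$ there are a $2$-automatic set $S$ and a letter $u$ for which the error in~\eqref{eqn_TM} is not $O(N/(\log N)^\varepsilon)$.
\end{theorem}

Theorem~\ref{thm_TM} comes from a general principle. For a complex sequence $y$, let $y^{(q)}_n$ denote the mean value of $y$ along the residue class of $n$ modulo $q$. We will see that it exists if $y$ is uniformly recurrent and morphic. We call a sequence \emph{unbiased} if it has mean value zero along every infinite arithmetic progression.

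\begin{theorem}\label{thm_morphic}
Let $y$ and $a$ be complex sequences. Assume that $a$ is $k$-automatic, and that $y$ is uniformly recurrent and morphic, but not $k$-automatic. Then there are $\delta>0$ and moduli $q=q(N)\le\log N$ such that, for $N\ge3$,
\begin{equation}\label{eqn_general}
\sum_{n<N}y_na_n=\sum_{n<N}y^{(q)}_na_n+O\biggl(\frac N{(\log N)^\delta}\biggr).
\end{equation}
If $y$ or $a$ is unbiased, the sum on the right can be omitted.
\end{theorem}

The case that matters for gap sequences is the one where the morphism generating $y$ has dominant eigenvalue $k$. Theorems of Cobham type, such as the density version in~\cite{BK}, do not apply there. For the Thue--Morse word, independence without an error term could be approached by ergodic theory, since weakly mixing systems are disjoint from distal ones~\cite{Fu}. That argument does not cover Theorem~\ref{thm_morphic}: the system generated by $y$ may have the $k$-adic odometer as a factor, as in an example of~\cite{KM}.

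For gaps in other automatic sequences, the deciding quantity is the \emph{discrepancy}
\[
D_N=\#\{n:p_n<N\}-\mu N,
\]
where $\mu$ is the frequency of $w$. For the Thue--Morse word it was studied in~\cite{BC,Sp}.

\begin{theorem}\label{thm_gaps}
Let $w$ be a nonempty factor of a uniformly recurrent automatic sequence, with gap sequence $C$. Let $y_n=\Phi(C_n,\ldots,C_{n+l})$, where $l\ge0$ and $\Phi$ is any complex-valued function.
\begin{enumerate}
\item[(i)] The sequence $C$ is automatic if and only if $D_N$ is bounded.
\item[(ii)] If $D_N$ is unbounded, the conclusion of Theorem~\ref{thm_morphic} holds for $y$ and every automatic sequence $a$, in any base.
\item[(iii)] If $D_N$ is not bounded by any power of $\log N$, then for every unbiased automatic sequence $a$ there is $\delta>0$ with $\sum_{n<N}y_na_n\ll N^{1-\delta}$.
\end{enumerate}
\end{theorem}

Part~(i) can also be derived from the criterion in~\cite{KM}; the new content is in (ii) and (iii). Uniform recurrence cannot be dropped from Theorem~\ref{thm_morphic}, even for gap sequences. We give an example in Section~\ref{sec_TM_proof}.

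We will use the following decomposition, due to Byszewski, Konieczny, and M\"ullner~\cite[Theorem~C and the remark after it]{BKM}.

\begin{theoremA}
Let $a$ be a complex $k$-automatic sequence. After replacing $k$ by a suitable power, we can write $a=a'+a''$, where $a'$ and $a''$ are $k$-automatic and satisfy the following.
\begin{enumerate}
\item[(i)] For some $c>0$ we have $\sum_{n<N}a''_n\e(\alpha n)\ll N^{1-c}$, uniformly in $\alpha\in\mathbb R$.
\item[(ii)] There are an integer $q_0\ge1$, $k$-automatic sequences $f,g$, and a word $W$ of digits such that $a'_n$ is a function of $(n\bmod q_0,f_n,g_n)$. If the expansion of $n$ has the form $UWV$, then $f_n$ depends only on $V$, and $g_n$ only on $U$.
\end{enumerate}
\end{theoremA}

Here $\e(x)=\exp(2\pi ix)$, and (i) is the consequence of the Gowers norm estimate in~\cite{BKM} that we need. We write $\|x\|$ for the distance from $x$ to the nearest integer.

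\bigskip\noindent
\textbf{Plan of the paper.}
Section~\ref{sec_general} proves Theorems~\ref{thm_morphic} and~\ref{thm_gaps}. There are two main steps. In Section~\ref{sec_residue} we show that the occurrences of a long block of $y$ are spread over many residue classes modulo a power of $k$. In Section~\ref{sec_auto} we show that an unbiased automatic sequence correlates with its own shifts for very few such classes. The Cauchy--Schwarz inequality combines these facts. Section~\ref{sec_TM} returns to the Thue--Morse word and proves Theorems~\ref{thm_TM} and~\ref{thm_sharp}.

\section{Proving independence from automatic sequences}\label{sec_general}

In this section, implied constants and the positive constants $c_1,c_2,\ldots$ may depend on $k$ and on the sequences and morphisms under consideration.

\subsection{Blocks and their lengths}\label{sec_blocks}

Let $\mathcal A$ be an alphabet with $d$ letters, and let $\sigma$ be a morphism on $\mathcal A$. Assume that all words $\sigma(b)$ begin with the same letter $\ta$ and contain each letter at least twice. Let $z$ be the fixed point of $\sigma$. A \emph{presentation} of $y$ is an identity $y=\psi(z)$, where $\psi$ is a non-erasing morphism.

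Every uniformly recurrent morphic sequence has a presentation. Indeed, by Durand~\cite[Theorem~3]{Du13} it is a coding $\pi(x)$ of a fixed point $x$ of a primitive morphism $\varphi$. Decompose $x=\Theta(z)$ into return words $\Theta(b)$ to a nonempty prefix of $x$. By~\cite{Du98}, the word $z$ is fixed by a primitive morphism $\sigma$ satisfying
\begin{equation}\label{eqn_return}
\Theta\circ\sigma=\varphi\circ\Theta.
\end{equation}
For large $n$, all words $\varphi^n(\Theta(b))$ begin with a long prefix of $x$, so all words $\sigma^n(b)$ begin with a long prefix of $z$. We replace $\varphi$ and $\sigma$ by such powers and take $\psi=\pi\circ\Theta$.

Fix a presentation. The words $Y_j(b)=\psi(\sigma^j(b))$ are called \emph{$j$-blocks}, and
\begin{equation}\label{eqn_blocks}
y=Y_j(z_0)Y_j(z_1)Y_j(z_2)\cdots.
\end{equation}
Their lengths form a vector $\ell_j=(\ell_j(b))_{b\in\mathcal A}$. We have $\ell_{j+1}=M\ell_j$, where $M_{b,b'}$ counts the letters $b'$ in $\sigma(b)$. If $\lambda>1$ is the Perron eigenvalue of $M$, then $\ell_j(b)\asymp|\sigma^j(b)|\asymp\lambda^j$.

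Let $\chi\in\Z[X]$ be the monic polynomial of least degree with $\chi(M)\ell_0=0$. It divides the characteristic polynomial of $M$. Its nonzero roots are the \emph{length roots} of the presentation. A length root $\theta$ is an \emph{obstruction} for the base $k$, unless $\theta=\lambda$ and $\lambda$ is an integer multiplicatively dependent on $k$.

\begin{remark}
A sequence $y'_n=\Phi(y_n,\ldots,y_{n+l})$ has a presentation with the same length roots as $y$. For large $j_0$, all $j_0$-blocks begin with the same $l$ letters. Each $j_0$-block in~\eqref{eqn_blocks} therefore determines the corresponding segment of $y'$. This gives a presentation with length vectors $\ell_{j+j_0}$.
\end{remark}

\begin{lemma}\label{lem_obstruction}
If there is no obstruction for the base $k$, then $y$ is $k$-automatic. If $\theta$ is an obstruction, there is a prime ideal $\fp$ of $\mathbb Q(\theta)$ such that
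\[
v_\fp(\theta)<v_\fp(k)\log_k\lambda.
\]
\end{lemma}

\begin{proof}
Assume that there is no obstruction. Since $\ell_j\ne0$ and $\lambda$ is a simple eigenvalue, we have $\chi=X^j(X-\lambda)$ for some $j$, and $\lambda$ is an integer multiplicatively dependent on $k$. Thus $\ell_{j+1}=\lambda\ell_j$. We use Dekking's construction~\cite{De}. Let $\Gamma(b)=(b,1)\cdots(b,\ell_j(b))$, and cut $\Gamma(\sigma(b))$ into $\ell_j(b)$ pieces of length $\lambda$. Sending $(b,i)$ to the $i$th piece defines a $\lambda$-uniform morphism that fixes $\Gamma(z)$. Since $y$ is a coding of $\Gamma(z)$, it is $\lambda$-automatic, hence $k$-automatic.

Now let $\theta$ be a length root of degree $n$, and put $s=\log_k\lambda$. Suppose that $v_\fp(\theta)\ge s\,v_\fp(k)$ for all $\fp$. Then the norm of $\theta$ has absolute value at least $k^{ns}=\lambda^n$. The conjugates of $\theta$ are distinct eigenvalues of $M$, and every eigenvalue other than $\lambda$ has absolute value less than $\lambda$. Hence $n=1$ and $\theta=\lambda$, and equality holds for each $\fp$. In particular, $s$ is rational, and $\theta$ is not an obstruction.
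\end{proof}

\subsection{Blocks at positions in a residue class}\label{sec_residue}

For $J\ge j$, a $J$-block decomposes as
\begin{equation}\label{eqn_offsets}
Y_J(b)=Y_j(b_1)\cdots Y_j(b_r),\qquad\text{where }b_1\cdots b_r=\sigma^{J-j}(b).
\end{equation}
We call the starting positions $0=n_1<\cdots<n_r$ of these $j$-blocks within $Y_J(b)$ the \emph{offsets}. The next estimate is a version of one used by Bufetov and Solomyak~\cite{BS} for spectral measures of substitutions.

\begin{lemma}\label{lem_exp}
Uniformly for $J\ge j\ge0$, $\alpha\in\mathbb R$, and functions $\phi$ on $\mathcal A$ bounded by $1$, we have
\[
\biggl|\frac1r\sum_{s=1}^r\phi(b_s)\e(\alpha n_s)\biggr|
\le\exp\biggl(-c_1\sum_{j<i<J}\max_{b'\in\mathcal A}\|\alpha\ell_i(b')\|^2\biggr).
\]
\end{lemma}

\begin{proof}
Let $S_J$ be the maximum of the left-hand side over $b$. Then $S_j\le1$ and $S_{i+1}\le S_i$. For any letters $b,b'$, the word $\sigma^2(b)$ contains $\sigma(b')\ta$, which also begins with $\ta$. So among the $(i-1)$-blocks forming $Y_{i+1}(b)$ there are two copies of $Y_{i-1}(\ta)$ at distance $\ell_i(b')$. For $i>j$, each copy accounts for a proportion $\gg1$ of the $j$-blocks, and their contributions differ by the factor $\e(\alpha\ell_i(b'))$. Since $|1+\e(x)|\le2-\|x\|^2$, we obtain
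\[
S_{i+1}\le\exp\bigl(-2c_1\|\alpha\ell_i(b')\|^2\bigr)S_{i-1}.
\]
We iterate this over the even and the odd $i$ separately, and take the geometric mean of the two bounds.
\end{proof}

\begin{lemma}\label{lem_means}
The mean values $y^{(q)}_n$ exist. If the entries of each $\ell_j$ have greatest common divisor $1$, they all equal the mean value of $y$. In general, let $\mathcal I$ be the interval occupied by a $J$-block in~\eqref{eqn_blocks}, and let $g$ be $q$-periodic and bounded by $1$. Then
\[
\sum_{n\in\mathcal I}\bigl(y_n-y^{(q)}_n\bigr)g_n\ll q\lambda^J\exp\bigl(-c_2J/q^2\bigr)+q^2,
\]
uniformly in $q$ and $J$.
\end{lemma}

\begin{proof}
Let $\alpha\in q^{-1}\Z$ and $j=\lfloor J/2\rfloor$. We show that $y_n\e(\alpha n)$ has a mean value $\hat y(\alpha)$, and that
\begin{equation}\label{eqn_mean}
\sum_{n\in\mathcal I}y_n\e(\alpha n)=\hat y(\alpha)|\mathcal I|+O\bigl(\lambda^J\exp(-c_2J/q^2)\bigr).
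\end{equation}

\noindent\textbf{The case $\alpha\ell_j\in\Z^d$.}
Every $j$-block in~\eqref{eqn_blocks} starts at a position $n$ with $\e(\alpha n)=1$. Therefore the sum in~\eqref{eqn_mean} and the length $|\mathcal I|$ are linear forms, with coefficients $O(\lambda^j)$, in the numbers of $j$-blocks of each type in $\mathcal I$. By the Perron--Frobenius theorem, these numbers are $rf_b+O(\lambda_1^{J-j})$, where $f_b$ is the frequency of $b$ in $z$ and $\lambda_1<\lambda$ is fixed. This gives the existence of $\hat y(\alpha)$, and~\eqref{eqn_mean}.

\smallskip\noindent\textbf{The case $\alpha\ell_j\notin\Z^d$.}
Now $\max_b\|\alpha\ell_i(b)\|\ge1/q$ for all $i\le j$. Lemma~\ref{lem_exp}, applied to the decomposition into $0$-blocks, bounds the sum over any $J$-block by $O(\lambda^J\exp(-c_2J/q^2))$. If this case occurs for all $J$, then $\hat y(\alpha)=0$. So $\hat y(\alpha)$ always exists. In the present case it is $O(\exp(-c_2J/q^2))$, by averaging over the $J$-blocks, and~\eqref{eqn_mean} follows again.

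\smallskip
Consequently $y^{(q)}$ exists. Under the coprimality assumption, $\hat y(\alpha)=0$ for $\alpha\notin\Z$, so $y^{(q)}$ is constant. Finally, $\sum_{n\in\mathcal I}y^{(q)}_n\e(\alpha n)=\hat y(\alpha)|\mathcal I|+O(q)$. We subtract this from~\eqref{eqn_mean} and expand $g$ in its finite Fourier series.
\end{proof}

We come to the first main step. It is important that the modulus $k^I$ below is much smaller than the length of a $j$-block.

\begin{proposition}\label{prp_spread}
Let $\theta$ be an obstruction for the base $k$. There are constants $0<\gamma<\log_k\lambda$, $\varepsilon>0$, and $A>1$ with the following property. Let $j$ be large, $I=\lfloor\gamma j\rfloor$, and $J\ge A^j$. Then each residue class modulo $k^I$ contains $O(rk^{-2\varepsilon I})$ of the offsets in~\eqref{eqn_offsets}. If $\theta$ is not a root of unity, it suffices to assume $J\ge Aj$.
\end{proposition}

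\begin{proof}
Take $\fp$ from Lemma~\ref{lem_obstruction}, and $\gamma<\log_k\lambda$ with $v_\fp(\theta)<\gamma v_\fp(k)$. By Kronecker's theorem there is $T\ge1$ such that either $\theta^T=1$, or $|\theta'|^T\ge2$ for some conjugate $\theta'$ of $\theta$. Put $m=\lfloor\exp(c_3j)\rfloor$ in the first case and $m=\lfloor c_3j\rfloor$ in the second, where $c_3$ is small. For suitable $A$ we have $J>j+Tm$.

Let $q=k^I$, and let $\beta$ be the largest proportion of offsets in one class modulo $q$. We bound $\beta$ by Fourier analysis, as in Hal\'asz's approach to concentration functions~\cite{Ha}. Orthogonality and Lemma~\ref{lem_exp} give, for each letter $b'$,
\[
\beta\le\frac1q\sum_{\alpha\in q^{-1}\Z/\Z}\ \prod_{l=1}^m\exp\bigl(-c_1\|\alpha\ell_{j+Tl}(b')\|^2\bigr).
\]
We multiply these $d$ inequalities. For a vector $\boldsymbol\alpha=(\alpha_{b'})$ we have $\|\boldsymbol\alpha\cdot\ell_i\|^2\le d\sum_{b'}\|\alpha_{b'}\ell_i(b')\|^2$. Moreover, $\exp(-c_1\|x\|^2/d)\le1-c_4+c_4\cos2\pi x$ for some $c_4\le1/2$. Hence
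\begin{align*}
\beta^d&\le\frac1{q^d}\sum_{\boldsymbol\alpha\in(q^{-1}\Z/\Z)^d}\ \prod_{l=1}^m\bigl(1-c_4+c_4\cos(2\pi\boldsymbol\alpha\cdot\ell_{j+Tl})\bigr)\\
&=\mathbb P\biggl(\sum_{l=1}^m\xi_l\,\ell_{j+Tl}\in q\Z^d\biggr),
\end{align*}
where the $\xi_l\in\{0,\pm1\}$ are independent and $\mathbb P(\xi_l=1)=\mathbb P(\xi_l=-1)=c_4/2$.

Write $\chi=(X-\theta)\chi_1$. The vector $\mathbf v=\chi_1(M)\ell_0$ is nonzero, its entries are integers of $\mathbb Q(\theta)$, and $\chi_1(M)\ell_i=\theta^i\mathbf v$. On the event above, $q$ therefore divides the entries of $\theta^j\Xi\,\mathbf v$, where $\Xi=\sum_l\xi_l\theta^{Tl}$. It follows that
\[
v_\fp(\Xi)\ge Iv_\fp(k)-jv_\fp(\theta)-O(1)\ge c_5j,
\]
where $c_5$ does not depend on $c_3$. If $\Xi\ne0$, its norm has absolute value at least $2^{c_5j}$. On the other hand, this absolute value is at most $m^d$ in the first case and at most $(m\lambda^{Tm})^d$ in the second. For small $c_3$ we conclude that $\Xi=0$.

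In the first case this means $\sum_l\xi_l=0$, which has probability $O(m^{-1/2})$. In the second case, passing to the conjugate $\theta'$ shows that all $\xi_l$ vanish, which has probability $(1-c_4)^m$. Both probabilities decay exponentially in $j$.
\end{proof}

\begin{corollary}\label{cor_nonauto}
Assume that there is an obstruction for the base $k$, and that all prefixes of $y$ occur in a $k$-automatic sequence $a$. Then $y$ is periodic.
\end{corollary}

\begin{proof}
Apply the proposition to the prefix $Y_J(\ta)$. Some letter $b$ occurs at least $r/d$ times among the $b_s$. So $Y_j(b)$ occurs in $a$ at positions from $\gg k^{2\varepsilon I}$ classes modulo $k^I$. Let $L$ be minimal with $k^L\ge\ell_j(b)$; then $L\ge I$ for large $j$. The number of distinct factors $a_{[Hk^L,(H+2)k^L)}$, $H\ge0$, is bounded independently of $L$. One of them must contain $\gg k^{2\varepsilon I}$ occurrences of $Y_j(b)$. Thus $Y_j(b)$ has a period $t=o(\lambda^j)$ as $j\to\infty$.

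Let $i$ be minimal such that all $i$-blocks have length at least $t$. Then $j-i\to\infty$. Each factor of $y$ of length $t+1$ lies in two consecutive $i$-blocks, and hence, by primitivity, in $Y_j(b)$ when $j$ is large. Therefore $y$ has period $t$.
\end{proof}

\subsection{Autocorrelations of unbiased automatic sequences}\label{sec_auto}

The second main step concerns $a$ alone. It is related in spirit to the rigidity theorems for constant-length substitutions of Host and Parreau~\cite{HP} and Lema\'nczyk and Mentzen~\cite{LM}, but we do not use them.

\begin{proposition}\label{prp_auto}
Let $a$ be an unbiased $k$-automatic sequence, and let $\varepsilon>0$. There is $\eta>0$ with the following property. For each large $I$ there is a set $\mathcal E_I$ of at most $k^{\varepsilon I}$ residue classes modulo $k^I$ such that
\[
\sum_{v<L}\overline{a_{n+v}}\,a_{n'+v}\ll Lk^{-\eta I}+k^I,
\]
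uniformly for all $L,n,n'\ge0$ such that the class of $n'-n$ is not in $\mathcal E_I$.
\end{proposition}

We need two lemmas.

\begin{lemma}\label{lem_runs}
Let $g$ be an unbiased $k$-automatic sequence, $p\ge1$, and $\zeta\ne0$. Consider arithmetic progressions of difference $pk^i$ on which $g$ equals $\zeta$. Their lengths are bounded uniformly in $i\ge0$.
\end{lemma}

\begin{proof}
The $k$-kernel of $g$ is finite and consists of unbiased sequences, so it suffices to treat $i=0$. The factor $g_{[Hk^T,(H+1)k^T)}$ depends only on $T$ and on the state reached by reading $H$. It thus equals such a factor with $H\le H_0$, where $H_0$ is independent of $T$. Its sum along any class modulo $p$ is therefore $o(k^T)$, uniformly in $H$. For large fixed $T$, none of our progressions can pass through a whole factor of this form.
\end{proof}

Write $a$ as a coding of a fixed point $x'$ of a $k$-uniform morphism. Put $x_n=(x'_n,x'_{n+1})$, and let $Q$ be the set of values of $x$. For $0\le e\le2k-2$, the value $x_{kn+e}$ is determined by $x_n$ and $e$; we write $x_{kn+e}=x_n[e]$.

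Let $\mathcal V$ be the space of functions $F:Q\times Q\to\mathbb C$ such that $n\mapsto F(s,x_n)$ is unbiased for each $s\in Q$. For a digit $h\in\{0,\ldots,k-1\}$, set
\[
P_hF(s,s')=\frac1k\sum_{0\le e<k}F\bigl(s[e],s'[e+h]\bigr).
\]
This operator preserves $\mathcal V$ and does not increase the maximum norm. For a word $\omega=h_0\cdots h_{T-1}$ of digits, put $[\omega]=\sum_ih_ik^i$ and $P_\omega=P_{h_{T-1}}\cdots P_{h_0}$. Induction on $T$ gives
\begin{equation}\label{eqn_operator}
P_\omega F(x_m,x_n)=\frac1{k^T}\sum_{0\le v<k^T}F\bigl(x_{k^Tm+v},\,x_{k^Tn+[\omega]+v}\bigr).
\end{equation}

\begin{lemma}\label{lem_few}
There is a polynomial $K$ such that, for every nonzero $F\in\mathcal V$ and every $T$, at most $K(T)$ words $\omega$ of length $T$ satisfy $\|P_\omega F\|_\infty=\|F\|_\infty$.
\end{lemma}

\begin{proof}
We let digits, and hence words, act on subsets $R\subseteq Q\times Q$ by
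\[
R\cdot h=\bigl\{(s,s'):(s[e],s'[e+h])\in R\text{ for all }0\le e<k\bigr\}.
\]
Thus $(x_m,x_n)\in R\cdot\omega$ means that all pairs appearing in the sum~\eqref{eqn_operator} lie in $R$. If $\|P_\omega F\|_\infty=\|F\|_\infty$, then for some $m,n$ all summands in~\eqref{eqn_operator} have the same value $\zeta\ne0$. In other words, $F^{-1}(\zeta)\cdot\omega$ is nonempty.

Fix one of the at most $|Q|^2$ values $\zeta$. Consider the directed graph of the nonempty sets reachable from $F^{-1}(\zeta)$, with edges labelled by digits. Since $\varnothing\cdot h=\varnothing$, we have to count the walks of length $T$ starting at $F^{-1}(\zeta)$ in this graph.

We claim that no vertex carries two different closed walks of equal length. Then each strongly connected component is a cycle or has no edges. A walk is determined by the times at which it changes component, and by the digits read at those times. This yields the lemma with $K(T)=|Q|^2(kT+1)^B$, where $B=2^{|Q|^2}$.

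Suppose that the claim fails. Then there are a word $\omega$ and words $\omega_0,\omega_1$ of equal length $L$, with $[\omega_0]<[\omega_1]$, such that all sets
\[
F^{-1}(\zeta)\cdot\omega\,\omega_{\epsilon_0}\cdots\omega_{\epsilon_{\nu-1}}\qquad(\nu\ge0,\ \epsilon_l\in\{0,1\})
\]
are equal and contain a pair $(x_m,x_n)$. Put $p=k^{|\omega|}([\omega_1]-[\omega_0])$. For large $\nu$, let $T=|\omega|+L\nu$ and $n_0=k^Tn+[\omega\omega_0^\nu]$. For $0\le i\le\nu$ and $v\ge0$, define
\[
Z_i(v)=\Bigl\{x_{n_0+v+pj}:j=\sum_{i\le l<\nu}\epsilon_lk^{Ll},\ \epsilon_l\in\{0,1\}\Bigr\}\subseteq Q.
\]
By construction,
\begin{equation}\label{eqn_cube}
F(x_{k^Tm+v},s')=\zeta\qquad\text{for }0\le v<k^T\text{ and }s'\in Z_0(v).
\end{equation}
Moreover, $Z_i(v)=Z_{i+1}(v)\cup Z_{i+1}(v+pk^{Li})$.

Let $A_i$ be the average of $|Z_i(v)|$ over $0\le v<k^T$. These numbers are nonincreasing and lie in $[1,|Q|]$. Hence $A_i-A_{i+1}\le2|Q|/\nu$ for some $i<\nu/2$. Put $t=pk^{Li}$. As $\nu\to\infty$ we have $t=o(k^T)$, so $|Z_{i+1}(v)|$ and $|Z_{i+1}(v+t)|$ both have average $A_i-o(1)$. Both sets are contained in $Z_i(v)$. Therefore
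\[
Z_{i+1}(v)=Z_i(v)=Z_{i+1}(v+t)
\]
for all but $o(k^T)$ integers $v<k^T$.

Given any $H$, for large $\nu$ we can thus find $v<k^T$ with $Z_{i+1}(v+lt)=Z_{i+1}(v)$ for $0\le l\le H$. In particular, $x_{n_0+v+lt}\in Z_0(v)$ for these $l$. By~\eqref{eqn_cube}, one of the finitely many unbiased sequences $(F(s,x_j))_{j\ge0}$ equals $\zeta$ on a progression of length $H+1$ and difference $pk^{Li}$. Since $p$ is fixed and $H$ is arbitrary, this contradicts Lemma~\ref{lem_runs}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp_auto}]
Fix $T$ with $2K(T)\le k^{\varepsilon T/3}$. By Lemma~\ref{lem_few} and the compactness of the unit sphere of $\mathcal V$, there is $\vartheta\in(0,1)$ such that, for each $F\in\mathcal V$, all but at most $K(T)$ words $\omega$ of length $T$ satisfy
\begin{equation}\label{eqn_contract}
\|P_\omega F\|_\infty\le\vartheta\|F\|_\infty.
\end{equation}
Define $F_0\in\mathcal V$ by $F_0(x_n,x_{n'})=\overline{a_n}a_{n'}$. Cut a word of length $I$ into $m=\lfloor I/T\rfloor$ pieces of length $T$ and a remainder, and apply the corresponding operators to $F_0$ in turn. Call a piece \emph{contracting} if~\eqref{eqn_contract} holds at that step.

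Let $\mathcal E_I$ consist of the classes $[\omega]$, where $\omega$ has length $I$ and at most $\varepsilon m/3$ contracting pieces. Choosing first the places of these pieces, and then the pieces from left to right, we see that
\[
|\mathcal E_I|\le2^mK(T)^mk^{\varepsilon mT/3}k^T\le k^{\varepsilon I}
\]
for large $I$. All other words satisfy $\|P_\omega F_0\|_\infty\ll\vartheta^{\varepsilon m/3}\ll k^{-\eta I}$ for some $\eta>0$. Finally, split $[n,n+L)$ into intervals $[Hk^I,(H+1)k^I)$ and at most $2k^I$ remaining integers, and apply~\eqref{eqn_operator} to each interval.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_morphic}}

By Lemma~\ref{lem_obstruction}, the theorem follows from the next statement.

\begin{proposition}\label{prp_main}
Assume that a presentation of the complex sequence $y$ has an obstruction $\theta$ for the base $k$, and let $a$ be $k$-automatic. Then the conclusion of Theorem~\ref{thm_morphic} holds. If $\theta$ is not a root of unity and $a$ is unbiased, then $\sum_{n<N}y_na_n\ll N^{1-\delta}$ for some $\delta>0$.
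\end{proposition}

\begin{proof}
Let $N$ be large, and choose $J$ with $\lambda^J\asymp\sqrt N$. Up to $O(\sqrt N)$ letters, the prefix of $y$ of length $N$ is a concatenation of $J$-blocks.

\smallskip\noindent\textbf{First case: $a$ is unbiased.}
Take $\gamma,\varepsilon,A$ from Proposition~\ref{prp_spread}, and let $j$ be as large as that proposition allows. Thus $j\asymp\log J$ if $\theta$ is a root of unity, and $j\asymp J$ otherwise. Put $I=\lfloor\gamma j\rfloor$. With the notation of~\eqref{eqn_offsets}, a $J$-block starting at position $m$ contributes
\[
\Sigma=\sum_{b\in\mathcal A}\ \sum_{v<\ell_j(b)}Y_j(b)_v\sum_{s:\,b_s=b}a_{m+n_s+v}.
\]
By the Cauchy--Schwarz inequality,
\[
|\Sigma|^2\ll\lambda^j\sum_{b\in\mathcal A}\ \sum_{1\le s,s'\le r}\biggl|\sum_{v<\ell_j(b)}\overline{a_{m+n_s+v}}\,a_{m+n_{s'}+v}\biggr|.
\]
By Proposition~\ref{prp_spread}, the class of $n_{s'}-n_s$ lies in $\mathcal E_I$ for only $O(r^2k^{-\varepsilon I})$ pairs $(s,s')$. We estimate these pairs trivially and use Proposition~\ref{prp_auto} for the others. As $r\asymp\lambda^{J-j}$ and $k^\gamma<\lambda$, this gives
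\[
|\Sigma|^2\ll\lambda^{2J}\bigl(k^{-\varepsilon I}+k^{-\eta I}+k^I\lambda^{-j}\bigr)\ll\lambda^{2J}\exp(-2c_6j).
\]
Summing over the blocks, we obtain $\sum_{n<N}y_na_n\ll N\exp(-c_6j)+\sqrt N$. This proves both bounds claimed for unbiased $a$.

\smallskip\noindent\textbf{Second case: $a$ is arbitrary.}
Replacing $k$ by a power does not change the obstructions, so we may write $a=a'+a''$ as in Theorem~A. Choose a modulus $q=q_0k^I\asymp J^{1/3}$, with a new value of $I$. The sequence $a''$ is unbiased, so the first case bounds $\sum_{n<N}y_na''_n$. Fourier expansion modulo $q$ gives $\sum_{n<N}y^{(q)}_na''_n\ll qN^{1-c}$. It remains to bound $\sum_{n<N}(y_n-y^{(q)}_n)a'_n$.

Choose $k^L\asymp N^{3/4}$, and divide $[0,N)$ into intervals $[Hk^L,(H+1)k^L)$ and a remainder of length $O(N^{3/4})$. The expansion of $H$ contains $W$ for all but a proportion $O(N^{-c_7})$ of these intervals. On such an interval $g$ is constant, and $f_n$ is determined by $n\bmod k^I$ unless the last $I$ digits of $n$ avoid $W$. Hence $a'$ agrees there with a bounded $q$-periodic sequence, outside a proportion $O(k^{-c_8I})$ of the integers.

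We replace $a'$ by this periodic sequence and apply Lemma~\ref{lem_means} to each $J$-block inside the interval. Blocks containing an endpoint cover $O(N^{3/4})$ integers altogether. Thus
\[
\frac1N\sum_{n<N}\bigl(y_n-y^{(q)}_n\bigr)a'_n\ll N^{-1/4}+N^{-c_7}+k^{-c_8I}+q\exp(-c_2J/q^2)+q^2\lambda^{-J},
\]
which is $O((\log N)^{-\delta})$. This proves~\eqref{eqn_general}. If $y$ is unbiased, then $y^{(q)}=0$.
\end{proof}

\subsection{Gap sequences: proof of Theorem~\ref{thm_gaps}}

By Cobham~\cite{Co}, a uniformly recurrent automatic sequence is a coding $\pi(x)$ of a fixed point $x$ of a primitive morphism $\varphi$ of constant length, and its factors have rational frequencies. Take a prefix $u$ of $x$ such that $\pi(u)$ contains $w$. Let $\Theta$, $\sigma$, and $z$ be as in~\eqref{eqn_return}, for the return words to $u$. The positive vector $\mathbf v=(|\Theta(b)|)_b$ is an eigenvector of $M$, and $\lambda$ is the length of $\varphi$.

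The word $w$ occurs in $\pi(\Theta(b)u)$ at the positions $p_0$ and $p_0+|\Theta(b)|$. Let $\psi(b)$ list the gaps between consecutive occurrences, from the first of these positions to the second. Then $C=\psi(z)$ is a presentation, and the entries of $Y_j(b)$ add up to $\lambda^j\mathbf v_b$.

Suppose that all length roots other than $\lambda$ are roots of unity. Then
\[
\ell_j=\mu'\lambda^j\mathbf v+O\bigl((j+1)^d\bigr)
\]
for some $\mu'>0$. If $\lambda$ is the only length root, the error term vanishes for large $j$. The prefix of $C$ of length $n$ consists of $O(1)$ letters and of $O(1)$ $j$-blocks for each $j\ll\log n$. Therefore $n=\mu'p_n+O((\log n)^{d+1})$. It follows that $\mu'=\mu$ and $D_N\ll(\log N)^{d+1}$. In the same way, $D_N\ll1$ if $\lambda$ is the only length root.

Thus, if $D_N$ is unbounded, there is a length root $\theta\ne\lambda$. It is an obstruction for every base. Under the hypothesis of (iii), it can be chosen not to be a root of unity. Proposition~\ref{prp_main} and the remark in Section~\ref{sec_blocks} now prove (ii) and (iii). Since a periodic gap sequence has bounded discrepancy, Corollary~\ref{cor_nonauto} also shows that $C$ is not automatic when $D_N$ is unbounded.

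Conversely, let $D_N$ be bounded. It is $\lambda$-regular, being the sequence of partial sums of a $\lambda$-automatic sequence. It takes finitely many values because $\mu$ is rational. Hence it is $\lambda$-automatic~\cite[Chapter~16]{AS}. We have $p_n=m$ if and only if $w$ occurs at $m$ and $n=\mu m+D_m$. Consequently each of the finitely many level sets of $C$ has a first-order definition in terms of addition and $\lambda$-automatic sequences. Such sets are $\lambda$-automatic~\cite{BHMV}, which completes the proof.\qed

\section{The gaps in the Thue--Morse word}\label{sec_TM}

\subsection{Run lengths and general factors}

Put $\bd_m=1$ if $\bt_m\ne\bt_{m+1}$, and $\bd_m=0$ otherwise. Then
\begin{equation}\label{eqn_pd}
\bd_{2m}=1,\qquad\bd_{2m+1}=1-\bd_m.
\end{equation}
Let $m_0<m_1<\cdots$ be the positions of the ones in $\bd$, and put $\rho_n=m_{n+1}-m_n$. The word $\bd$ is fixed by $\mathtt1\mapsto\mathtt{10}$, $\mathtt0\mapsto\mathtt{11}$. Decomposing it into the words $\mathtt{10}$ and $\mathtt1$, we see that $\rho=\mathtt{21122211211}\cdots$ is the fixed point of
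\[
\varrho:\ \mathtt2\mapsto\mathtt{211},\qquad\mathtt1\mapsto\mathtt2.
\]
This well-known sequence was shown to be non-automatic in~\cite{AAS}. Both letters have frequency $1/2$, and all runs of $\mathtt1$s have length two. Hence each word of length two over $\{\mathtt1,\mathtt2\}$ has frequency $1/4$.

The following reduction is essentially contained in~\cite[Section~2.4]{Sp}. We include a short proof.

\begin{lemma}\label{lem_factors}
Let $w$ be a factor of $\bt$ of length at least $2$. Its positions have one of the forms
\[
\textup{(a)}\quad p_n=2^\kappa m_{2n+\iota}+s,\qquad\qquad\textup{(b)}\quad p_n=2^\kappa m_n+s_{n\bmod2},
\]
where $\kappa\ge0$, $\iota\in\{0,1\}$, and $s,s_0,s_1\in\Z$.
\end{lemma}

\begin{proof}
The factors $\mathtt{01}$ and $\mathtt{10}$ occur at $m_{2n}$ and $m_{2n+1}$, respectively. The factors $\mathtt{11}$ and $\mathtt{00}$ occur at $2m_{2n}+1$ and $2m_{2n+1}+1$. Since $\bt$ avoids $\mathtt{000}$ and $\mathtt{111}$, this also settles $\mathtt{001}$, $\mathtt{100}$, $\mathtt{011}$, and $\mathtt{110}$. The factor $\mathtt{010}$ occurs at $2m$ exactly if $\bt_m\bt_{m+1}=\mathtt{00}$, and at $2m+1$ exactly if $\bt_m\bt_{m+1}=\mathtt{11}$. This gives (b) with $\kappa=2$ and $(s_0,s_1)=(3,2)$. For $\mathtt{101}$ we get $(s_0,s_1)=(2,3)$.

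Let $|w|\ge4$. Either $w$ contains $\mathtt{00}$ or $\mathtt{11}$, which occur only at odd positions, or it contains $\mathtt{0101}$ or $\mathtt{1010}$, which occur only at even positions. So all occurrences of $w$ have the same parity $\epsilon$. Each of $\bt_{2m}$ and $\bt_{2m+1}$ determines $\bt_m$. Therefore $p_n=2p'_n+\epsilon$, where the $p'_n$ are the positions of a factor $w'$ with $2\le|w'|<|w|$. The lemma follows by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_TM}}\label{sec_TM_proof}

The morphism $\sigma=\varrho^4$, with $\psi$ the identity, gives a presentation of $\rho$. We have
\[
\ell_j(\mathtt1)=\frac{2\cdot16^j+1}3,\qquad\ell_j(\mathtt2)=\frac{4\cdot16^j-1}3,\qquad2\ell_j(\mathtt1)-\ell_j(\mathtt2)=1.
\]
So the two lengths are coprime, and $1$ is an obstruction for every base. Let $y_n$ be any function of $(\rho_n,\ldots,\rho_{n+l})$, and let $\mu$ be its mean value. Lemma~\ref{lem_means} and Proposition~\ref{prp_main} give
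\begin{equation}\label{eqn_rho}
\sum_{n<N}y_na_n=\mu\sum_{n<N}a_n+O\bigl(N/(\log N)^\delta\bigr)
\end{equation}
for every automatic sequence $a$.

In case (a) of Lemma~\ref{lem_factors}, we have $C_n=2^\kappa(\rho_{2n+\iota}+\rho_{2n+\iota+1})$. The indicator of an occurrence of $u$ at position $n$ in $C$ is thus $y_{2n}$, for a sequence $y$ as above. We apply~\eqref{eqn_rho} to the characteristic sequence of $2S$, with $2N$ in place of $N$. This gives~\eqref{eqn_TM} with $\mu_0=\mu_1$. The gaps $2\cdot2^\kappa$, $3\cdot2^\kappa$, $4\cdot2^\kappa$ have the frequencies $1/4$, $1/2$, $1/4$.

In case (b), we have $C_n=2^\kappa\rho_n+(-1)^n(s_1-s_0)$. We apply~\eqref{eqn_rho} separately to the even and the odd elements of $S$. For each parity there are two gaps, each of frequency $1/2$.

In both cases, the maximum of $\mu_0(u)$ over the letters $u$ is $1/2$, and the same holds for $\mu_1$. Given an automatic sequence $a$, we sum~\eqref{eqn_TM} over the letters $u$, with $S=\{n:a_n=u\}$. This shows that $a_n=C_n$ for at most $N/2+o(N)$ indices $n<N$. Choosing a most frequent gap for each parity gives equality.\qed

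\begin{remark}
Uniform recurrence is needed in Theorem~\ref{thm_morphic}. Define a $2$-automatic sequence $x$ by $x_0x_1x_2x_3=\mathtt{1001}$ and, for $j\ge1$ and $0\le v<4^j$,
\[
x_{4^j+v}=\bt_v,\qquad x_{2\cdot4^j+v}=\bd_v,\qquad x_{3\cdot4^j+v}=1-\bd_v.
\]
The letter $\mathtt1$ occurs with bounded gaps. Its gap sequence $C$ is a morphic image of an automatic sequence, hence morphic~\cite[Corollary~7.7.5]{AS}. It contains every prefix of the non-periodic word $\rho$, so it is not automatic by Corollary~\ref{cor_nonauto}. However, $x$ has exactly $4^j/2$ ones below position $4^j$, which gives $p_n=2n+\bt_n$ for $4^j/2\le n<4^j$. Apart from its last element, on this range $C_n-2$ equals the unbiased sequence $a_n=\bt_{n+1}-\bt_n$. Therefore $\sum_{n<N}C_na_n$ is not $o(N)$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm_sharp}}

Fix $\iota\in\{0,1\}$, and put $y_n=\rho_{n+\iota}+\rho_{n+\iota+1}-3$.

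\begin{proposition}\label{prp_lower}
For each $\varepsilon>0$ there is a complex $2$-automatic sequence $a$ such that
\[
\biggl|\sum_{n<N}y_{2n}a_n\biggr|\gg\frac N{(\log N)^{\varepsilon/2}}\qquad\text{for infinitely many }N.
\]
\end{proposition}

This implies Theorem~\ref{thm_sharp}. In case (a) of Lemma~\ref{lem_factors}, $2^\kappa y_{2n}$ equals $C_n$ minus its mean value. In case (b), with $\iota=0$, it equals $C_{2n}+C_{2n+1}$ minus its mean value. The sum in the proposition is therefore a fixed linear combination of finitely many errors in~\eqref{eqn_TM}, taken at $N$ or $2N$. The words $u$ involved are letters, and the sets $S$ are level sets of $a_n$ or of $a_{\lfloor n/2\rfloor}$.

\begin{proof}[Proof of Proposition~\ref{prp_lower}]
For $m=\sum_l\epsilon_l2^l$ in binary, let $\Delta(m)=\sum_l(-1)^l\epsilon_l$. Note that $\Delta(m)\equiv\bt_m\bmod2$. Let $E(m)=\sum_{v<m}\bd_v$, so that $E(m_n)=n$. By~\eqref{eqn_pd} we have $E(m)=m-E(\lfloor m/2\rfloor)$, and induction gives
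\begin{equation}\label{eqn_E}
3E(m)=2m+\Delta(m).
\end{equation}
Put $G(m)=y_{2n}$ if $m=m_{2n}$, and $G(m)=0$ for all other $m$. Then $G(m)$ is a function of $\bt_m\cdots\bt_{m+7}$, and it vanishes unless $\bt_m\bt_{m+1}=\mathtt{01}$.

Fix $\alpha=4^{-s}$, where $s\ge1$ is so large that $\omega=\cos^2(\pi\alpha/2)$ satisfies $\omega^3>\max(3/4,2^{-\varepsilon/2})$. Implied constants may depend on $\alpha$. Define
\[
a_n=G(3n)\e\bigl(-\alpha\Delta(3n)/2\bigr),\qquad U(m)=G(m)\e\bigl(\alpha m+\alpha\Delta(m)/2\bigr).
\]
The sequence $a$ is $2$-automatic. For $m=m_{2n}$, equation~\eqref{eqn_E} gives $3n=m+\Delta(m)/2$, and hence $y_{2n}a_n=U(m)\overline{U(3n)}$.

Let $i$ be large and $J=2^i$. Let $N\sim4^{i+J}/3$ be the number of $n$ with $m_{2n}<4^{i+J}$. Then
\begin{equation}\label{eqn_Sigma}
\Sigma:=\sum_{n<N}y_{2n}a_n=\sum_{\substack{m<4^{i+J}\\ \Delta(m)\text{ even}}}U(m)\overline{U\bigl(m+\Delta(m)/2\bigr)}.
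\end{equation}

\medskip\noindent\textbf{The first step: a nonnegative main term.}
For $\tau\in\{0,1\}$, put
\[
U_\tau(v)=G(4^i\tau+v)\e\bigl(\alpha v+\alpha\Delta(v)/2\bigr)\quad\text{for }0\le v<4^i,
\]
and $U_\tau(v)=0$ for all other integers $v$. In~\eqref{eqn_Sigma}, write $m=4^iH+v$ with $0\le v<4^i$, and let $\tau=\bt_H$. The shift is $h=(\Delta(H)+\Delta(v))/2\ll J$. For all but $O(J)$ values of $v$, both $v$ and $v+h$ lie in $[0,4^i-8)$. The summand then equals $U_\tau(v)\overline{U_\tau(v+h)}$.

Among the integers $H<4^J$, the proportion with $\Delta(H)=x$ is $P(x)=4^{-J}\binom{2J}{J+x}$. If $U_\tau(v)\ne0$, then $\Delta(v)\equiv\tau\bmod2$, so $2h-\Delta(v)$ runs through exactly the integers of parity $\tau$ as $h$ runs through $\Z$. Consequently
\[
4^{-J}\Sigma=\sum_{\tau\in\{0,1\}}\ \sum_{v,h\in\Z}P\bigl(2h-\Delta(v)\bigr)U_\tau(v)\overline{U_\tau(v+h)}+O(J).
\]
We have $|\Delta(v)|\le i$ and $\sum_x|P(x+1)-P(x)|=2P(0)\ll J^{-1/2}$. Replacing $P(2h-\Delta(v))$ by $P(2h)$ therefore costs $O(i4^iJ^{-1/2})=O(3^i)$. With $\widehat U_\tau(\vartheta)=\sum_vU_\tau(v)\e(v\vartheta)$, we arrive at
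\begin{equation}\label{eqn_positive}
4^{-J}\Sigma=\sum_{\tau\in\{0,1\}}\int_0^1\bigl|\widehat U_\tau(\vartheta)\bigr|^2\mathcal K(\vartheta)\,\mathrm d\vartheta+O(3^i),
\end{equation}
where
\[
\mathcal K(\vartheta)=\sum_hP(2h)\e(h\vartheta)=\tfrac12\bigl(\cos^{2J}(\pi\vartheta/2)+\sin^{2J}(\pi\vartheta/2)\bigr).
\]
This kernel is nonnegative, and $\mathcal K(\vartheta)\gg1$ for $0\le\vartheta\le4^{-i}$.

\medskip\noindent\textbf{The second step: the value at zero.}
Put $\beta=3\alpha/2$. By~\eqref{eqn_E}, we have $\alpha v+\alpha\Delta(v)/2=\beta E(v)$. The second block of length $4^i$ in $\bt$ is the complement of the first. For $v<4^i-8$, the sum $G(v)+G(4^i+v)$ therefore equals $y_n$ if $v=m_n$, and vanishes for all other $v$. Hence
\[
\widehat U_0(0)+\widehat U_1(0)=\sum_{n<E(4^i)}y_n\e(\beta n)+O(1).
\]
Exactly $\rho_n$ integers $v$ satisfy $E(v)=n+1$, and the partial sums of $\e(\beta n)$ are bounded. By the definition of $y_n$, we obtain
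\[
\widehat U_0(0)+\widehat U_1(0)=\e\bigl(-(\iota+1)\beta\bigr)\bigl(1+\e(-\beta)\bigr)\sum_{v<4^i}\e\bigl(\beta E(v)\bigr)+O(1).
\]
Here $1+\e(-\beta)\ne0$, and the sum factors over the binary digits:
\[
\sum_{v<4^i}\e\bigl(\beta E(v)\bigr)=\prod_{0\le l<2i}\biggl(1+\e\Bigl(\frac{2^{l+1}+(-1)^l}{2\cdot4^s}\Bigr)\biggr).
\]
No factor vanishes, since the numerators are odd and $s\ge1$. For $l\ge2s$, the factors have absolute value $2\cos(\pi\alpha/2)$. Thus $|\widehat U_\tau(0)|\gg(4\omega)^i$ for at least one $\tau$.

The derivative of $\widehat U_\tau$ is $O(16^i)$, so this lower bound persists for $0\le\vartheta\le c(\omega/4)^i$, where $c>0$ is small. The main term in~\eqref{eqn_positive} is therefore $\gg(4\omega^3)^i$. Since $4\omega^3>3$, it dominates the error term, and
\[
|\Sigma|\gg4^{i+J}\omega^{3i}\gg NJ^{-\varepsilon/2}.
\]
As $J\asymp\log N$, this proves the proposition, and with it Theorem~\ref{thm_sharp}.
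\end{proof}

\begin{remark}
The sequence $(y_{2n})_{n\ge0}$ in Proposition~\ref{prp_lower} is the gap sequence of $\mathtt{01}$ or $\mathtt{10}$ minus $3$, and it is unbiased by~\eqref{eqn_rho}. So the error terms in Theorems~\ref{thm_morphic} and~\ref{thm_gaps}(ii) are best possible in the same sense as the one in Theorem~\ref{thm_TM}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AAS} G.~Allouche, J.-P.~Allouche, and J.~Shallit, Kolam indiens, dessins sur le sable aux \^iles Vanuatu, courbe de Sierpi\'nski et morphismes de mono\"ide, \emph{Ann. Inst. Fourier} 56 (2006), 2115--2130.

\bibitem{ADQ} J.-P.~Allouche, M.~Dekking, and M.~Queff\'elec, Hidden automatic sequences, \emph{Comb. Theory} 1 (2021), Paper No.~20.

\bibitem{AS} J.-P.~Allouche and J.~Shallit, \emph{Automatic Sequences: Theory, Applications, Generalizations}, Cambridge University Press, 2003.

\bibitem{ASY} J.-P.~Allouche, J.~Shallit, and R.~Yassawi, How to prove that a sequence is not automatic, \emph{Expo. Math.} 40 (2022), 1--22.

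\bibitem{BC} V.~Berth\'e and P.~Cecchi Bernales, Balancedness and coboundaries in symbolic systems, \emph{Theoret. Comput. Sci.} 777 (2019), 93--110.

\bibitem{BHMV} V.~Bruy\`ere, G.~Hansel, C.~Michaux, and R.~Villemaire, Logic and $p$-recognizable sets of integers, \emph{Bull. Belg. Math. Soc. Simon Stevin} 1 (1994), 191--238.

\bibitem{BS} A.~I.~Bufetov and B.~Solomyak, On the modulus of continuity for spectral measures in substitution dynamics, \emph{Adv. Math.} 260 (2014), 84--129.

\bibitem{BK} J.~Byszewski and J.~Konieczny, A density version of Cobham's theorem, \emph{Acta Arith.} 192 (2020), 235--247.

\bibitem{BKM} J.~Byszewski, J.~Konieczny, and C.~M\"ullner, Gowers norms for automatic sequences, \emph{Discrete Anal.} (2023), Paper No.~4.

\bibitem{Co} A.~Cobham, Uniform tag sequences, \emph{Math. Systems Theory} 6 (1972), 164--192.

\bibitem{De} F.~M.~Dekking, The spectrum of dynamical systems arising from substitutions of constant length, \emph{Z. Wahrsch. Verw. Gebiete} 41 (1978), 221--239.

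\bibitem{Du98} F.~Durand, A characterization of substitutive sequences using return words, \emph{Discrete Math.} 179 (1998), 89--101.

\bibitem{Du13} F.~Durand, Decidability of uniform recurrence of morphic sequences, \emph{Internat. J. Found. Comput. Sci.} 24 (2013), 123--146.

\bibitem{Fu} H.~Furstenberg, Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation, \emph{Math. Systems Theory} 1 (1967), 1--49.

\bibitem{Ha} G.~Hal\'asz, Estimates for the concentration function of combinatorial number theory and probability, \emph{Period. Math. Hungar.} 8 (1977), 197--211.

\bibitem{HP} B.~Host and F.~Parreau, Homomorphismes entre syst\`emes dynamiques d\'efinis par substitutions, \emph{Ergodic Theory Dynam. Systems} 9 (1989), 469--477.

\bibitem{KM} E.~Krawczyk and C.~M\"ullner, Automaticity of uniformly recurrent substitutive sequences, arXiv:2111.13134.

\bibitem{LM} M.~Lema\'nczyk and M.~K.~Mentzen, On metric properties of substitutions, \emph{Compositio Math.} 65 (1988), 241--263.

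\bibitem{Sp} L.~Spiegelhofer, Gaps in the Thue--Morse word, \emph{J. Aust. Math. Soc.} 114 (2023), 110--144; arXiv:2102.01018.

\end{thebibliography}
\end{document}
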